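\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coralph}[theoalph]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hl}{h}

\begin{document}
\title{Centralizers in the Jonqui\`eres groups of any dimension}
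\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the centralizer in $\Bir(\PP^n)$ of a birational map that acts projectively on each stage of a tower of projective bundles. If the map has no first integral, its centralizer is an extension of a finitely generated virtually nilpotent group by a connected linear algebraic group. For $n\geq3$ the largest possible Hirsch length of the quotient is exactly $\lfloor n^2/4\rfloor+1$. We also give a relative version for maps with first integrals, which contains the finiteness theorem of Cerveau and D\'eserti.

\noindent\emph{2020 Mathematics Subject Classification. --- 14E05, 14E07, 12H10}
\end{abstract}
\maketitle

\section{Introduction}

A dynamical system is expected to have few symmetries besides its iterates, and the exceptions tend to come from algebraic groups. Julia and Ritt made this precise for rational functions of one variable (\emph{see} \cite{Ri}). For generic $C^1$ diffeomorphisms, Bonatti, Crovisier and Wilkinson proved that the centralizer is trivial, answering a question of Smale in that topology (\cite{BCW}).

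\medskip

Let $\Ce(\phi)$ be the centralizer of $\phi$ in the group $\Bir(\PP^n)$ of birational maps of complex projective space. When $n=2$ and $\phi$ has infinite order, this group is governed by the sequence $(\deg\phi^k)_k$. Bounded growth is treated in \cite{BD}, quadratic and exponential growth in \cite{Ca2,BC}. Maps of linear growth belong, up to conjugacy, to the Jonqui\`eres group $\PGL_2(\CC(y))\rtimes\PGL_2(\CC)$, and Cerveau and D\'eserti obtained the following results (\cite{CD}).
\begin{itemize}
\item An element $\phi$ of $\PGL_2(\CC(y))$ has linear growth exactly when its Baum--Bott index $\mathrm{tr}^2/\det$ is not constant. In that case $\Ce(\phi)$ is a finite extension of the maximal abelian subgroup $\mathrm{Ab}(\phi)$ of $\PGL_2(\CC(y))$ containing $\phi$.
\item The centralizer of any plane map of linear growth is virtually solvable.
\end{itemize}
Zhao completed the picture (\cite{Zh}): these centralizers are virtually abelian, and act on the base of the fibration through virtually cyclic groups. Non-invertible skew products of the plane are studied in \cite{NZ}. In higher dimension, Lonjou and Urech have constrained the centralizers of certain maps that preserve no fibration (\cite{LU}). We know of no general result on Jonqui\`eres maps for $n\geq3$.

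\medskip

Let $n=r_1+\dots+r_p$. The \emph{Jonqui\`eres group} $\mathrm J(r_1,\dots,r_p)\subset\Bir(\PP^n)$ consists of the birational maps of $\PP^{r_1}\times\dots\times\PP^{r_p}$ of the form
$$(z_1,\dots,z_p)\dashrightarrow\big(A_1z_1,\,A_2(z_1)z_2,\,\dots,\,A_p(z_1,\dots,z_{p-1})z_p\big),$$
where $A_i\in\PGL_{r_i+1}(\CC(z_1,\dots,z_{i-1}))$. We call the elements of these groups \emph{Jonqui\`eres maps}. The plane group is $\mathrm J(1,1)$. Centralizers are always taken in the whole of $\Bir(\PP^n)$, and they need not preserve the given fibrations.

A \emph{first integral} of $\phi$ is a non-constant invariant rational function. The \emph{Hirsch length} $\hl(\Gamma)$ of a virtually polycyclic group is the number of infinite factors in a subnormal series with cyclic or finite factors. Put
$$\eta(0)=\eta(1)=0,\qquad\eta(2)=1,\qquad\eta(n)=\lfloor n^2/4\rfloor+1\quad(n\geq3).$$
Our main result is proved in \S\ref{sec:main}.

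\begin{theoalph}\label{A}
Let $\phi\in\Bir(\PP^n)$ be a Jonqui\`eres map with no first integral. Then $\Ce(\phi)$ has a largest connected algebraic subgroup $\Ce(\phi)^0$, which is linear and of dimension at most $n$. In the exact sequence
$$1\longrightarrow\Ce(\phi)^0\longrightarrow\Ce(\phi)\longrightarrow\Gamma(\phi)\longrightarrow1$$
the group $\Gamma(\phi)$ is finitely generated and virtually nilpotent, and $\hl(\Gamma(\phi))\leq\eta(n)$. For every $n$, equality holds for some $\phi\in\mathrm J(1,\dots,1)$.
\end{theoalph}

The case $n=2$ follows from \cite{BD,Zh}. One cannot replace ``nilpotent'' by ``abelian'' (Example \ref{heis}).

Now let $\phi$ be any Jonqui\`eres map. Let $k$ be its field of invariant functions, and $\Ce_0(\phi)$ the kernel of the action of $\Ce(\phi)$ on $k$. We assume that $k$ is algebraically closed in $\CC(\PP^n)$, which always holds for an iterate of $\phi$. An element $\lambda\in\bar k^*$ is a \emph{multiplier} of $\phi$ if $u\circ\phi=\lambda u$ for some non-zero $u\in\CC(\PP^n)\otimes_k\bar k$.

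\begin{theoalph}\label{B}
With this notation, put $m=n-\trdeg k$.
\begin{enumerate}
\item There is a connected linear algebraic $k$-group $\mathcal G$ of dimension at most $m$ such that $\Ce_0(\phi)$ is an extension of a finitely generated virtually nilpotent group, of Hirsch length at most $\eta(m)$, by $\mathcal G(k)$.
\item If $\trdeg k=1$ and $\phi$ has a non-constant multiplier, then $\Ce(\phi)/\Ce_0(\phi)$ is finitely generated and virtually abelian of rank at most $n-2$. This bound is optimal. The quotient is finite if $1$ is the only constant multiplier.
\end{enumerate}
\end{theoalph}

For $\phi\in\PGL_2(\CC(y))$ of linear growth, the ratio $\lambda$ of the two eigenvalues is a multiplier, the Baum--Bott index is $\lambda+\lambda^{-1}+2$, and $\Ce_0(\phi)=\mathrm{Ab}(\phi)$. So the finiteness theorem of \cite{CD} is the case $n=2$ of (2). As for solvability, it survives for exactly one more dimension.

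\begin{coralph}\label{C}
If $n\leq3$, the centralizer of a Jonqui\`eres map of $\PP^n$ with no first integral is virtually solvable. This fails for $n=4$.
\end{coralph}

We first build a tower of fibrations preserved by the centralizer, with steps of three types (\S\ref{sec:J}). Deciding which symmetries lift through a step is a problem on compatible linear difference equations (\S\ref{sec:growth}), which we solve for each type in \S\ref{sec:step}. The results are gathered in a table in \S\ref{sec:sum}.

Several ideas come from earlier work. The use of Galois groups in algebraic dynamics goes back to \cite{CH}. Our singular valuations generalize van Hoeij's finite singularities (\cite{vH}), and are close to the persistent base-points and fibres of \cite{BD,Zh}. Compatible difference systems in one variable are studied in \cite{SS}. Lemma \ref{darboux} adapts an argument of Cantat (\cite{Ca1}).

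\section{Jonqui\`eres groups}\label{sec:J}

\subsection{Some reminders}\label{rem}

A \emph{system} is a finitely generated extension $K$ of $\CC$ with a $\CC$-automorphism $\sigma$ such that $K^\sigma=\CC$. We write $\Ce(K)$ for the centralizer of $\sigma$ in $\mathrm{Aut}(K/\CC)$, and we fix an extension of $\sigma$ to $\bar K$. No power $\sigma^e$, $e\neq0$, fixes a non-constant element of $\bar K$: consider minimal polynomials, and then symmetric functions of finite orbits.

A \emph{$\sigma$-module} is a finite-dimensional $K$-vector space $V$ with a bijective $\sigma$-semilinear map, also denoted by $\sigma$. Considering a shortest linear relation shows that $K\otimes_\CC V^\sigma\to V$ is injective. In particular $\dim_\CC V^\sigma<\infty$.

An \emph{eigenfunction} is an element $u\in K^*$ with $\sigma u/u\in\CC^*$. The corresponding eigenvalues form a group $\Lambda(K)$. An \emph{additive eigenfunction} is an element $z$ with $\sigma z-z\in\CC$. Elements of $\Ce(K)$ multiply such a $u$ by a constant and add a constant to such a $z$. Hence \emph{commutators in $\Ce(K)$ fix the eigenfunctions of both kinds}.

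Let $K\subset L$ be systems with $K$ algebraically closed in $L$. Put
$$P(L/K)=\{x\in L^*\mid\sigma x/x\in K\}/K^*.$$
Elements with distinct classes span non-isomorphic $\sigma$-modules, so they are linearly independent over $K$. Thus independent classes are algebraically independent. Since $L^*/K^*$ embeds in a group of divisors, $P(L/K)$ is free abelian of rank at most $\trdeg(L/K)$. This applies to $\Lambda(L)\simeq P(L/\CC)$.

\medskip

A subset of $K$ is \emph{bounded} if the polar divisors of its elements on a normal projective model have bounded degree. Equivalently, it consists of quotients of elements of one finite-dimensional $\CC$-subspace. This notion is unaffected by finitely generated extensions of $K$. It is preserved by the field operations, and by taking roots of monic polynomials of given degree. A group acting on $K$, or semilinearly on a $K$-vector space, is \emph{bounded} there if every orbit has bounded coordinates. A group bounded on $K$ is bounded on every finite extension on which it acts. We use two known theorems.
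\begin{itemize}
\item A bounded subgroup of $\mathrm{Aut}(K/\CC)$ is dense in an algebraic group, its \emph{closure}, that acts faithfully and regularly on a smooth projective model of $K$ (Weil; \emph{see} \cite{Ca3,Ya}).
\item On a model of a system, a very general point has a Zariski dense forward orbit (\cite{AC}).
\end{itemize}

\begin{lem}\label{C0}
The group $\Ce(K)$ has a largest connected algebraic subgroup $\Ce(K)^0$, which acts generically freely. Every bounded subgroup of $\Ce(K)$ has finite image in $\Gamma(K)=\Ce(K)/\Ce(K)^0$.
\end{lem}

\begin{proof}
Let $\phi$ be the map induced by $\sigma$ on a model. Outside a countable union $Z$ of proper subvarieties, forward orbits are dense and $\phi$ is a local isomorphism along them. Suppose that two elements of $\Ce(K)$ are defined at $\xi\notin Z$ and send it to the same point outside $Z$. They agree on the orbit of $\xi$, so they are equal. In particular algebraic subgroups of $\Ce(K)$ act generically freely, and have dimension at most $\trdeg K$.

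Let $G_1$, $G_2$ be connected algebraic subgroups. For $t\in T_j=(G_1\times G_2)^j$, let $g_t$ be the product of the entries of $t$. Fix a very general point $\xi$. The closures of the images of the rational maps $T_j\ni t\mapsto g_t(\xi)$ are irreducible, increasing, and not contained in $Z$. They stabilize at some index $j_0$. By the first paragraph, for $j\geq j_0$ and very general $t\in T_j$ we have $g_t=g_{t'}$ with $t'\in T_{j_0}$. Degrees can only drop under specialization, so $\langle G_1,G_2\rangle$ is bounded. Its closure commutes with $\sigma$. Thus a connected algebraic subgroup of maximal dimension contains all the others. The last assertion follows by taking closures.
\end{proof}

If a group $N$ acts on $K$ through a bounded subgroup of $\Ce(K)$, put
$$\delta_K(N)=\trdeg(K/K^N).$$
By generic freeness, this is the dimension of the closure of $N|_K$.

We identify prime divisors with their valuations. We write $\mathrm{Alb}(K)=0$ if smooth projective models of $K$ have trivial Albanese variety. Their Picard groups are then finitely generated, and $\Ce(K)^0$ is linear by the Nishi--Matsumura theorem.

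\begin{lem}\label{darboux}
Let $X$ be a smooth projective model of $K$, with $\mathrm{Alb}(K)=0$. Let $G\subset\mathrm{Aut}(K/\CC)$ be generated by automorphisms of $X$ and finitely many other elements. If $G$ has infinitely many finite orbits consisting of prime divisors of $X$, then $K^G\neq\CC$.
\end{lem}

\begin{proof}
The functions $u$ whose divisor is a combination of sums of such orbits form a group of infinite rank modulo $\CC^*$. For $g\in G$, the divisor of $gu/u$ is supported on the finitely many prime divisors $v$ of $X$ such that $g^{-1}v$ is not a divisor of $X$. Hence a subgroup of infinite rank consists of semi-invariants of $G$. Take $\dim X+1$ of them, multiplicatively independent modulo $\CC^*$. They are algebraically dependent, so two distinct monomials in them have the same character. The quotient of these monomials is a non-constant invariant.
\end{proof}

Assume $\mathrm{Alb}(K)=0$, and let $M\subset\Ce(K)^0$ be closed and connected. Then $K$ is the function field of an $M$-torsor $Y$ over $E=K^M$, which we call \emph{the torsor of $M$}. It is smooth and affine, and the normalizer of $M$ acts on it by scheme automorphisms. It has the following properties.
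\begin{itemize}
\item The group $\mathrm{Pic}(Y)$ is torsion, because $\mathrm{Pic}(M)$ is finite and $Y$ splits over a finite extension of $E$.
\item Every unit on $Y$ is a semi-invariant of $M$, by Rosenlicht's theorem that units on a connected group are constant multiples of characters.
\item No prime divisor of $Y$ is fixed by $M$. None is $\sigma$-periodic either, since its $M$-translates would contradict Lemma \ref{darboux}.
\end{itemize}

\subsection{Jonqui\`eres systems}

Let $K\subset L$ be systems, with $K$ algebraically closed in $L$. A \emph{linear system} over $K$ is a non-zero finite-dimensional $K$-subspace $V\subset L$. It is \emph{invariant} under $g$ if $gK=K$ and $gV=c_gV$ for some $c_g\in L^*$. Let $K_V$ be the field generated over $K$ by the quotients of elements of $V$.

If $V$ is $\sigma$-invariant, then $c_\sigma^{-1}\sigma$ makes it a $\sigma$-module, well defined up to a twist of rank one. We call the algebraic closure $K'$ of $K_V$ in $L$ the \emph{step defined by $V$}. We say that $L$ is a \emph{Jonqui\`eres system} if it is reached from $\CC$ by finitely many steps. A Jonqui\`eres map with no first integral defines such a system.

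The $\sigma$-modules over $K$ form a neutral Tannakian category over $\CC$ (\cite[\S1.4]{PS}, \cite{De}). Thus there is a tensor equivalence $\omega$ onto the representations of an affine group scheme $\mathbf G$. On the tensor subcategory generated by any one module, $\omega$ and the forgetful functor become isomorphic over $\bar K$. Apply this to homogeneous ideals. The $\sigma$-stable closed subschemes $Z\subset\PP(V^*)$ then correspond to the $\mathbf G$-stable closed subschemes $\omega Z\subset\PP(\omega V^*)$, and $Z_{\bar K}\simeq(\omega Z)_{\bar K}$. The same holds in products of projective spaces.

\begin{lem}\label{unirat}
Every step $K'/K$ is geometrically unirational. Consequently every subfield of a Jonqui\`eres system containing $\CC$ has trivial Albanese variety.
\end{lem}

\begin{proof}
Let $Z\subset\PP(V^*)$ be the variety with function field $K_V$ defined by $V$. The graph of a non-constant $\mathbf G$-invariant rational function on $\omega Z$ would give a non-constant $\sigma$-invariant function on $Z$. So $\mathbf G$ has a dense orbit in $\omega Z$.

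Let $Z'$ be the normalization of $Z$ in $K'$. The locus over which $Z'\to Z$ is not \'etale is $\sigma$-stable, so it misses this orbit. Thus $Z'_{\bar K}$ contains, as an open subset, a connected finite \'etale cover of a homogeneous space of a connected linear group. Such a cover is homogeneous under a finite cover of the group, hence unirational.
\end{proof}

Let $L$ be a Jonqui\`eres system and $\Sigma\subset\Ce(L)$ a subgroup containing $\sigma$. A \emph{finite change} replaces
\begin{itemize}
\item $\sigma$ by a positive power $\sigma^e$;
\item $L$ by a finite Galois extension $\tilde L\subset\bar L$ stable under $\sigma^e$;
\item $\Sigma$ by a subgroup of $\Ce(\tilde L)$ that contains $\sigma^e$ and restricts to a subgroup of finite index of $\Sigma$.
\end{itemize}
The result is again a Jonqui\`eres system. Passing to a subgroup of finite index is a special case.

\begin{lem}\label{change}
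For any such $e$ and $\tilde L$, a finite change exists.
\end{lem}

\begin{proof}
Let $X$ be a smooth projective model of $L$. Only finitely many $\sigma^e$-orbits of divisorial valuations lie partly on $X$ and partly off it, since each contains a divisor contracted by $\sigma^{e}$ or $\sigma^{-e}$. By Lemma \ref{darboux}, only finitely many finite orbits lie entirely on $X$. So there is a divisor $D\subset X$ such that every prime divisor outside $D$ has infinitely many distinct iterates on $X$.

The ramified valuations of $\tilde L/L$ form a $\sigma^e$-invariant set, with finitely many members on $X$. The same is true for each transform of $\tilde L$ by an element of $\Sigma$. By purity of the branch locus, all these extensions are \'etale over $X\setminus D$. They have the same degree and $\pi_1(X\setminus D)$ is finitely generated, so they are finite in number. Hence a subgroup of finite index of $\Sigma$ lifts to $\tilde L$. The group of lifts permutes the finitely many lifts of $\sigma^e$ by conjugation. Take the stabilizer of the chosen one.
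\end{proof}

\subsection{Normal forms}

A \emph{rigid algebra} over $K$ is a central simple $K$-algebra $\cA$ with a ring automorphism extending $\sigma$, such that $(\cA\otimes_K\bar K)^{\sigma^e}=\CC$ for all $e\geq1$.

\emph{An element of $\Ce(K)$ has at most one extension to $\cA$ commuting with $\sigma$.} Indeed, a $K$-linear automorphism of $\cA$ is conjugation by some $u\in\cA\otimes\bar K$ of reduced norm $1$. If it commutes with $\sigma$, then $\sigma$ multiplies $u$ by a root of unity, so $u\in\CC$.

\begin{pro}\label{tower}
After finitely many finite changes, there is a chain $\CC=K_0\subsetneq\dots\subsetneq K_\ell=L$ of steps defined by $\Sigma$-invariant linear systems, in which each step $K\subset K'$ has one of the following types.
\begin{itemize}
\item[$\mathfrak a$] It is defined by a $\Sigma$-stable space $V=K\oplus Kx_1\oplus\dots\oplus Kx_r$ with $\sigma x_i-x_i\in K$.
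\item[$\mathfrak m$] It is defined by $V=K\oplus Kx$ with $gx\in K^*x$ for all $g\in\Sigma$.
\item[$\mathfrak r$] The action of $\Sigma$ on $K$ extends to a rigid algebra $\cA$, and every subgroup of $\Sigma$ that is bounded on $\cA$ is bounded on $K'$.
\end{itemize}
Moreover, if $d$ is the rank of $\Lambda(L)$, the first $d$ steps are of type $\mathfrak m$ with $x$ an eigenfunction.
\end{pro}

\begin{proof}
Steps already constructed survive a finite change: replace each $K_j$ by its algebraic closure in $\tilde L$, and extend scalars in $V$ and $\cA$. Begin with finite changes that make $d$ maximal, and adjoin $d$ independent eigenfunctions one at a time. It remains to extend a chain ending at some $K\neq L$.

\smallskip
\noindent\emph{The Galois group.} Consider the first step of the given tower of $L$ that is not contained in $K$. It provides a $\sigma$-invariant linear system $V$ over $K$ with $\dim V\geq2$. The compositum of the fields $gK_V$, $g\in\Sigma$, is finitely generated. Replacing $V$ by a product of finitely many $gV$, we may therefore assume that $K_V$ is $\Sigma$-stable. Let $G$ be the image of $\mathbf G$ in $\PGL(\omega V)$.

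If $U$ is $\sigma$-invariant and $K_U\subset K_V$, then $\mathbf G$ acts on $\PP(\omega U)$ through $G$. Indeed, applying $\omega$ to a graph gives an equivariant dominant rational map from the variety of $V$ to that of $U$. The latter is irreducible and spans $\PP(\omega U^*)$, so a projective map fixing it pointwise is trivial.

A finite change $\tilde L=L\tilde K$, with $\tilde K/K$ finite, replaces $G$ by a closed subgroup. We may thus assume that no such change alters $G$. Then $G$ is connected: the functions on $G/G^0$ correspond to an \'etale $K$-algebra, which becomes a trivial $\sigma$-module after a finite change.

An element of $\End(U)\otimes\bar K$ fixed by $\sigma^e$ is defined over a finite $\sigma^e$-stable extension of $K$. Since $G$ is not altered by this extension, we obtain, for $U$ as above:
\begin{equation}\label{schur}
\text{if }\End(U)^\sigma=\CC,\text{ then }\End(U)\text{ is rigid.}
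\end{equation}

\noindent\emph{First case: $P(L/K)\neq0$.} Let $i$ be minimal such that the image $Q$ of $P(L/K_i)$ in $L^*/K^*$ is non-zero. It suffices to find a non-zero element of $Q$ with finite $\Sigma$-orbit, since this gives a step of type $\mathfrak m$ for a subgroup of finite index. If $i=0$, the action on $Q$ is trivial.

Suppose $i\geq1$. Let $Z'$ be the normal projective model of $K_i/K_{i-1}$ used in Lemma \ref{unirat}. The group $\Sigma$ acts on the scheme $Z'$ and preserves an ample class. By unirationality, effective divisors of a given degree lie in finitely many linear equivalence classes. So every element of $\mathrm{Cl}(Z')$ has a finite $\Sigma$-orbit. Taking $\sigma$-coinvariants in $0\to K_i^*/K_{i-1}^*\to\mathrm{Div}(Z')\to\mathrm{Cl}(Z')\to0$ gives an exact sequence
$$\mathrm{Cl}(Z')^\sigma\longrightarrow(K_i^*/K_{i-1}^*)_\sigma\longrightarrow\mathrm{Div}(Z')_\sigma.$$
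The map $x\mapsto\sigma x/x$ sends $P(L/K_i)$ onto a finitely generated $\Sigma$-stable subgroup $Q'$ of the middle term. Its kernel comes from $P(L/K_{i-1})$, so $Q$ is a quotient of $Q'$. The right-hand term is a permutation module, so $\Sigma$ acts on the image of $Q'$ there through a finite group. Hence $Q'$, and therefore $Q$, has a two-step filtration with finite actions on both factors. This gives the required element.

\smallskip
\noindent\emph{Second case: some $\sigma$-invariant $W$ with $K_W\subset K_V$ is simple of dimension at least $2$.} The algebra $\cA=\End(W)$ is rigid by \eqref{schur}. Irreducible projective representations of the connected group $G$ factor through its semisimple quotient, so there are finitely many of each dimension. Thus the algebras $\End(gW)$, with their actions of $\sigma$, fall into finitely many isomorphism classes. After passing to finite index, $\Sigma$ acts on $\cA$. By the Skolem--Noether theorem, each $g$ acts through a semilinear map $g_W$ of $W$. This map is unique up to $K^*$, and commutes with $\sigma$ up to $K^*$.

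Consider the $\sigma$-module $\Hom_K(W,L)$ over $L$. The inclusion $\iota_0$ satisfies $\sigma\iota_0=c\,\iota_0$ for some $c\in L^*$. The $\CC$-space $I=\{\iota\mid\sigma\iota=c\,\iota\}$ is finite-dimensional, and $LI$ is one of the finitely many isotypic components of the socle. The maps $\iota\mapsto g\iota g_W^{-1}$ permute these components. After passing to finite index they preserve $LI$, and hence send $I$ to multiples of $I$. This means that
$$g(\iota(w))=c_g\,(g_I\iota)(g_Ww)\qquad(\iota\in I,\ w\in W)$$
for some $c_g\in L^*$ and $g_I\in\mathrm{GL}(I)$. So the linear system $\sum_{\iota\in I}\iota(W)$ is $\Sigma$-invariant. If a subgroup is bounded on $\cA$, its maps $g_W$ can be chosen with bounded matrices. The formula then shows that the step is of type $\mathfrak r$.

\smallskip
\noindent\emph{Third case: neither of the above holds.} Then $V$ contains a stable line. After rescaling, $1\in V$ and $\sigma V=V$. Let $\mathcal F$ be the sum of all finite-dimensional $\sigma$-stable $K$-subspaces of $K_V$. It is $\Sigma$-stable and different from $K$, and $K$ is its only simple submodule. Since $\mathbf G$ fixes $1$, it acts on $\omega\mathcal F$ through $G$.

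Choose a simple submodule $W$ of $\mathcal F/K$, and let $U/K$ be the sum of all submodules isomorphic to $W$. The differential embeds $\Hom_K(W,\mathcal F/K)^\sigma$ in $\Hom_K(W,\Omega_{L/K})^\sigma$, so $U$ is finite-dimensional. Moreover $\mathrm{Ext}^1_G(\omega W,\CC)\neq0$. Only finitely many simple representations have this property, as their duals occur in the abelianization of the unipotent radical of $G$. After passing to finite index, $U$ is therefore $\Sigma$-stable.

If $W$ is trivial, $U$ defines a step of type $\mathfrak a$. Otherwise, take an endomorphism of the $\sigma$-module $U$. It preserves the socle $K$, so after subtracting a constant it factors through $U/K$. Its image is then a sum of copies of $W$, hence zero. By \eqref{schur}, $U$ defines a step of type $\mathfrak r$ with $\cA=\End(U)$.
\end{proof}

\section{Degree growth and difference equations}\label{sec:growth}

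In this section $K$ is a system with $\mathrm{Alb}(K)=0$, and $V$ is a $\sigma$-module. Group actions on $V$ are semilinear and commute with $\sigma$.

\subsection{Singular valuations}

Call a divisorial valuation $v$ \emph{wandering} if the $\sigma^iv$, $i\in\ZZ$, are distinct and all but finitely many of them are divisors of a smooth projective model $X$. This does not depend on $X$, so $\Ce(K)$ permutes the wandering valuations. Only finitely many orbits lie partly off $X$. Hence all but finitely many wandering valuations are divisors of $X$.

Fix a basis of $V$, and let $\cL_v$ be the $\mathcal O_v$-lattice it spans. Then $\sigma\cL_v=\cL_{\sigma v}$ for all but finitely many wandering $v$. So the lattices
$$\cL_v^+=\sigma^{-i}\cL_{\sigma^iv},\qquad\cL_v^-=\sigma^{i}\cL_{\sigma^{-i}v}\qquad(i\gg0)$$
depend neither on $i$ nor on the basis. Every group acting on $V$ therefore satisfies $g\cL_v^\pm=\cL_{gv}^\pm$, and so does $\sigma$.

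We call $v$ \emph{singular} if $\cL_v^+\neq\cL_v^-$. The singular valuations form finitely many $\sigma$-orbits. Looking at both ends of each orbit, we see that $\cL_v^+=\cL_v$ for all but finitely many non-singular $v$.

\begin{lem}\label{cut}
Let $N$ act on $V$ and be bounded on $K$. Let $N^\flat$ be the subgroup fixing every singular valuation. Then $N/N^\flat$ is finitely generated and virtually abelian, of rank at most $\delta_K(N)-\delta_K(N^\flat)$.
\end{lem}

\begin{proof}
A subgroup of finite index preserves each singular orbit. It acts on such an orbit by $gv=\sigma^{\tau(g)}v$, where $\tau$ is a homomorphism to $\ZZ$. The stabilizer of $v$ in an algebraic subgroup of $\Ce(K)$ is closed, because some $\sigma^iv$ is a divisor of a model on which that group acts regularly. Now pass successively to the kernels of the maps $\tau$. Whenever $\tau$ is non-zero, the orbit of $v$ is infinite, so the dimension of the closure drops.
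\end{proof}

Suppose that a closed connected subgroup $M\subset\Ce(K)^0$ fixes all singular valuations. By \S\ref{rem}, the prime divisors of its torsor $Y$ are wandering and non-singular. Thus $(\cL_v^+)_{v\subset Y}$ is an equivariant family of lattices, almost all equal to $\cL_v$.

\begin{lem}\label{bounded}
Let $N$ act on $V$ with $N|_K\subset M$, and put $E=K^M$. If $V$ is spanned by a $\sigma$-stable finite-dimensional $E$-subspace $V_0$, then $N$ is bounded on $V$.
\end{lem}

\begin{proof}
The restrictions $g|_{V_0}$, $g\in N$, lie in the finite-dimensional $\CC$-space $\Hom_E(V_0,V)^\sigma$.
\end{proof}

\subsection{Slopes}

We use the slope decomposition (\cite[Chapter 14]{Ke}). Let $g$ be an isometric automorphism of a complete discretely valued field, acting bijectively and semilinearly on a finite-dimensional space. That space is uniquely a direct sum of $g$-stable parts that are pure of distinct slopes. On the part of slope $s$ and dimension $r$, the determinant of $g$ has valuation $rs$. The part of slope $0$ contains a lattice $\cL$ with $g\cL=\cL$.

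Let $M\simeq\GG_m^a\times\GG_a^{a'}$ be a closed subgroup of $\Ce(K)^0$ fixing the singular valuations, and put $E=K^M$. Let $S\subset M$ be a dense subgroup acting on $V$. Call $g\in S\cup\{\sigma\}$ \emph{tame} if $V$ is spanned by a $g$-stable finite-dimensional $E$-subspace.

\begin{lem}\label{slopes}
\begin{enumerate}
\item If some element of $S$ is not tame, then $S$ maps onto some $\ZZ^\rho$, $\rho\geq1$, with a kernel whose closure has codimension at least $\rho$ in $M$.
\item If some element of $S$ is not tame and $a'\leq1$, then $M$ moves an eigenfunction or an additive eigenfunction.
\item If $\sigma$ is not tame and $a'=0$, then a non-trivial character of $M$ maps $S$ into $\Lambda(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
The torsor of $M$ is trivial, so $K=E(t_1,\dots,t_a,y_1,\dots,y_{a'})$. An element $g\in M$ multiplies the monomial $t^\lambda$ by the value $g^\lambda$ of a character, and translates $y$ by a constant vector. Let $\partial_g$ be the derivative along that vector. Since $\sigma$ commutes with $M$, we have $\sigma t_i/t_i\in E$ and $\sigma y_i-y_i\in E$. So $M$ and $\sigma$ act on the compactification $(\PP^1)^a\times\PP^{a'}$ of $Y$ over $E$, fixing each boundary divisor.

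Let $g_0\in S\cup\{\sigma\}$. Suppose that $g_0$ fixes a lattice $\cL'_v$ at each boundary divisor $v$. Consider the vectors lying in $\cL_v^+$ for all $v\subset Y$, and in $\mathfrak m_v^{-e}\cL'_v$ for all boundary $v$. They form a $g_0$-stable $E$-space, which is finite-dimensional by projectivity. It spans $V$ for large $e$, because $Y$ is affine. So $g_0$ is tame.

Assume now that $g_0$ is not tame. Then it has a non-zero slope at some boundary divisor $v$. The corresponding part of $V\otimes\hat K_v$ is stable under $S$ and $\sigma$, which commute with $g_0$. Its determinant line gives elements $b_g\in\hat K_v^*$ with $b_{gg'}=b_g\,g(b_{g'})$ and
\begin{equation}\label{cocycle}
v(b_{g_0})\neq0,\qquad\frac{g(b_{g'})}{b_{g'}}=\frac{g'(b_g)}{b_g}\qquad(g,g'\in S\cup\{\sigma\}).
\end{equation}

\noindent\emph{Suppose that $v$ is $t_i=0$ or $t_i=\infty$.} Take the leading term of $b_g$ at $v$, then successively in the other variables $t$, and then in the variables $y$ at infinity. We get a monomial $e_gt^{\lambda_g}y^{\mu_g}$ with $e_g\in E^*$. The map $g\mapsto\lambda_g$ is a homomorphism, and $\lambda_{g_0}\neq0$. For $g,g'\in S$, the leading terms of \eqref{cocycle} give
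$$g^{\lambda_{g'}}=(g')^{\lambda_g},\qquad\sigma(e_gt^{\lambda_g})=g^{\lambda_\sigma}\,e_gt^{\lambda_g}.$$
By the first relation, the kernel of $\lambda|_S$ is killed by every character in $\lambda(S)$. This proves (1) in the present case. The second relation proves (2) in this case, as well as (3).

\smallskip
\noindent\emph{Suppose that $v=-\deg_y$.} Write $b_g=u_g(1+c_g+\cdots)$, where $u_g,c_g\in K$ are homogeneous in $y$, of degrees $\mu_g=-v(b_g)$ and $-1$. Expand elements of $K$ as iterated Laurent series in $t_1,\dots,t_a$ over $E(y)$. Let $R_g\in E(y)^*$ be the leading coefficient of $u_g$, and let $\mathrm{ct}$ denote the constant term. The operator $\mathrm{ct}$ is unaffected by scalings of $t$, and $\mathrm{ct}(\partial_{g'}u_g/u_g)=\partial_{g'}R_g/R_g$.

For $g,g'\in S$, divide \eqref{cocycle} by its term of degree $0$ in $y$, and apply $\mathrm{ct}$ to the term of degree $-1$. The contributions of $c_g$ and $c_{g'}$ cancel, leaving
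$$\partial_gR_{g'}/R_{g'}=\partial_{g'}R_g/R_g.$$
Let $g_0\in S$. Since $\mu_{g_0}\neq0$, some irreducible $P\in E[y]$ occurs in $R_{g_0}$. Then $\nu(g)=\mathrm{ord}_PR_g$ is a non-zero homomorphism $S\to\ZZ$. If $\nu(g)=0$, then $\partial_gR_{g_0}/R_{g_0}$ has no pole along $P$. So $P$ divides $\partial_gP$, that is, $\partial_gP=0$. This condition defines a proper closed subgroup of $M$, which proves (1).

If $a'=1$, the same computation for the pair $(g,\sigma)$ gives
$$(\sigma-1)\big(\mu_gy+\mathrm{ct}(yc_g)\big)=\mu_\sigma\,(gy-y)\in\CC.$$
Here $\mathrm{ct}(yc_g)\in E$. For $g=g_0$ we get an additive eigenfunction moved by $M$, which proves (2).
\end{proof}

\subsection{A criterion for bounded growth}

Now let $V=\cA$ be a rigid algebra, on which groups act by ring automorphisms.

\begin{lem}\label{tame}
In the setting of Lemma \ref{slopes}, a tame element $g\in S$ generates a group that is bounded on $\cA$.
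\end{lem}

\begin{proof}
Extend $g$ linearly over $\bar E$ to $\tilde K=\bar E(t,y)\subset\bar K$ and to $\tilde\cA=\cA\otimes_K\tilde K$. It still commutes with $\sigma$. For $\theta\in\bar E^*/\CC^*$, let $\tilde\cA_\theta$ be the $\tilde K$-span of the generalized eigenvectors of $g$ with eigenvalue in $\theta$. These spaces span $\tilde\cA$, by tameness.

If $u\in\tilde K^*$ and $gu/u\in\bar E$, then comparing leading monomials gives $gu/u\in\CC$. So distinct $\tilde\cA_\theta$ have no common composition factor as difference modules for $g$, and their sum is direct. They define a grading of the algebra $\tilde\cA$. Its finitely many non-zero pieces are permuted by $\sigma$.

Suppose that $\tilde\cA_{\theta_0}\neq0$ for some $\theta_0\neq1$. Since $\bar E^*/\CC^*$ is torsion-free, there is a homomorphism $\psi$ from it to $\QQ$ with $\psi(\theta_0)\neq0$. Multiplication by $\psi(\theta)$ on $\tilde\cA_\theta$ is a non-zero $\tilde K$-linear derivation commuting with some $\sigma^e$. It equals $\mathrm{ad}(u)$ for a unique $u$ of trace zero. Then $\sigma^eu=u$, contradicting rigidity.

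So all eigenvalues of $g$ on a stable finite-dimensional $E$-subspace spanning $\cA$ lie in $\CC^*$. On that subspace $g$ satisfies a polynomial equation over $\CC$, and every orbit spans a finite-dimensional $\CC$-space.
\end{proof}

\begin{pro}\label{criterion}
Let $g$ be an automorphism of $\cA$ commuting with $\sigma$, with $\langle g\rangle$ bounded on $K$. If $g$ fixes the singular valuations and the eigenfunctions of both kinds, then $\langle g\rangle$ is bounded on $\cA$.
\end{pro}

\begin{proof}
After replacing $g$ by a power, the closure $M$ of $\langle g|_K\rangle$ is connected. Having a dense cyclic subgroup, it is isomorphic to $\GG_m^a\times\GG_a^{a'}$ with $a'\leq1$. It fixes the singular valuations and the eigenfunctions. So $g$ is tame by Lemma \ref{slopes}(2), and Lemma \ref{tame} applies.
\end{proof}

\section{Centralizers along one step}\label{sec:step}

Fix $L$, $\Sigma$ and a chain as in Proposition \ref{tower}, and let $d$ be the rank of $\Lambda(L)$. Each step carries a $\sigma$-module with an action of $\Sigma$: this is $V$ in types $\mathfrak a$ and $\mathfrak m$, and $\cA$ in type $\mathfrak r$. After passing to finite index, $\Sigma$ preserves every $\sigma$-orbit of singular valuations of every step. Each such orbit gives a homomorphism $\tau\colon\Sigma\to\ZZ$ with $\tau(\sigma)=1$. Let $\Sigma_1$ be the intersection of their kernels.

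Consider one step $K\subset K'$, and a normal subgroup $N$ of $\Sigma$ that is bounded on $K$. Let $N^\flat$ be as in Lemma \ref{cut}. Let $M$ be the identity component of the closure of $N^\flat|_K$, with torsor $Y$ over $E$. Put
$$N^*=\{g\in N^\flat\mid g|_K\in M\}.$$
The groups $N^\flat$ and $N^*$ are normal in $\Sigma$. The quotient $N/N^\flat$ is central in $\Sigma/N^\flat$, and $N^\flat/N^*$ is finite. The group $M$ is normalized by $\Sigma$ and fixes the singular valuations.

\begin{pro}\label{step}
There is a subgroup $N'\subset N^*$, normal in $\Sigma$ and bounded on $K'$, such that:
\begin{enumerate}
\item $N^*/N'$ is virtually polycyclic, and the image of $[\Sigma,N^*]$ in it is finite;
\item $\hl(N/N')\leq\delta_K(N)-\delta_K(N')+\varepsilon(d-1)$.
\end{enumerate}
Here $\varepsilon=1$ if the step is of type $\mathfrak m$ and twisted in the sense of \S\ref{mult}, and $\varepsilon=0$ otherwise.
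\end{pro}

By Lemma \ref{cut}, it suffices to prove (2) with $N^*$ in place of $N$. We treat the three types in turn.

\subsection{Case of a step of type $\mathfrak a$}

We show that $N'=N^*$ works. A function $u\in\mathcal O(Y)$ lies in a finite-dimensional complex representation $R$ of $M$. The space $\Hom_M(R,\mathcal O(Y))$ is finite-dimensional over $E$ and stable under $\sigma$. The images of its elements span a finite-dimensional $\sigma$-stable $E$-space containing $u$. Thus $\sigma$ is locally finite over $E$ on $\mathcal O(Y)$.

The module $\mathcal V=\bigcap_{v\subset Y}\cL_v^+$ is $\sigma$-stable and spans $V$. Computing with the basis $1,x_1,\dots,x_r$, we find that $\mathcal V\cap K=\mathcal O(Y)$, and that the image of $\mathcal V$ in $V/K=K^r$ lies in $\mathcal O(Y)^r$. Local finiteness passes to submodules and extensions, so it holds on $\mathcal V$. By Lemma \ref{bounded}, $N^*$ is bounded on $V$, hence on $K'$.

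\subsection{Case of a step of type $\mathfrak m$}\label{mult}

The lattices $\cL_v^+\cap Kx$ define a $\Sigma$-equivariant line bundle on $Y$. Some power of it is trivial. Replace $x$ by a generator $ux^e$ of that power, with $u\in K^*$ and $e\geq1$. In the first $d$ steps we keep the eigenfunction $x$, which is already a generator.

Now $b_g=gx/x$ is a unit on $Y$ for every $g\in\Sigma$, hence a semi-invariant of $M$. Let $\chi$ be the character of $b_\sigma$. We call the step \emph{twisted} if $\chi\neq1$. The first $d$ steps are not twisted.

For every $g\in\Sigma$ we have $b_g\,g(b_\sigma)=b_\sigma\,\sigma(b_g)$. Since $b_g$ and $\sigma(b_g)$ have the same character, so do $g(b_\sigma)$ and $b_\sigma$. Thus $\chi$ is invariant under conjugation by $\Sigma$. For $g\in N^*$ the relation reads
\begin{equation}\label{eigen}
\sigma(b_g)=\chi(g)\,b_g.
\end{equation}
Let $N'$ be the kernel of $\chi$ on $N^*$. It contains $[\Sigma,N^*]$. Its elements multiply $x$ by constants, so it is bounded on $K'$. By \eqref{eigen}, $N^*/N'$ embeds in $\Lambda(L)\simeq\ZZ^d$. If the step is not twisted, then $N'=N^*$. If it is twisted, then $d\geq1$ and $\delta_K(N')\leq\dim M-1$. In both cases the proposition follows.

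\subsection{Case of a step of type $\mathfrak r$}

\begin{lem}\label{discrete}
Let $K$ be a system with $\mathrm{Alb}(K)=0$, and let $S\subset\Ce(K)^0$ act on a rigid algebra $\cA$. Suppose that every subgroup of $S$ bounded on $\cA$ is finite. Then $S$ is virtually polycyclic and $\hl(S)\leq\delta_K(S)$.
\end{lem}

\begin{proof}
We use induction on $\delta_K(S)$. We may assume that the closure $M$ of $S$ is connected and non-trivial. If $M$ moves a singular valuation, then $\delta_K(S^\flat)<\delta_K(S)$, and we conclude by Lemma \ref{cut} and induction. So assume that $M$ fixes them all.

By Proposition \ref{criterion}, $[S,S]$ is a torsion group. A complex linear torsion group is virtually abelian, by Schur's theorem. So its closure, the connected group $[M,M]$, is abelian. Then $M$ is solvable and $[M,M]$ is unipotent. Having a dense torsion subgroup, $[M,M]$ is trivial. Hence $M\simeq\GG_m^a\times\GG_a^{a'}$.

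If some element of $S$ is not tame, we conclude by Lemma \ref{slopes}(1) and induction. Otherwise $S$ is torsion by Lemma \ref{tame}, so $a'=0$. Since $\Lambda(K)$ is torsion-free and $S$ is dense, Lemma \ref{slopes}(3) shows that $\sigma$ is tame. By Lemma \ref{bounded}, $S$ is bounded on $\cA$, hence finite. This contradicts $M\neq1$.
\end{proof}

Return to the step, and put $S=N^*|_K$. Suppose that a subgroup of $M$ extends to a bounded action on $\cA$ commuting with $\sigma$. Weil's theorem, applied to the total space of $\cA$, gives an algebraic group of automorphisms of $\cA$ commuting with $\sigma$. By uniqueness of extensions, this group maps isomorphically onto the closure of the given subgroup in $M$.

The group generated by two closed connected subgroups of $M$ consists of products of bounded length. So there is a largest closed connected subgroup $B\subset M$ that extends to such a bounded action. It is normalized by $\Sigma$, hence by $M$. Put
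$$N'=\{g\in N^*\mid g|_K\in B\}.$$
This group is normal in $\Sigma$ and bounded on $K'$.

Descent along the torsor of $B$ gives $\cA=K\otimes_{K^B}\cA^B$. The algebra $\cA^B$ is rigid over $K^B$, and $SB/B\subset M/B\subset\Ce(K^B)^0$ acts on it. If a subgroup of $SB/B$ is bounded on $\cA^B$, its preimage is bounded on $\cA$. That subgroup is therefore finite, by maximality of $B$. By Lemma \ref{discrete}, $N^*/N'\simeq SB/B$ is virtually polycyclic, with
$$\hl(N^*/N')\leq\dim M-\dim B\leq\delta_K(N^*)-\delta_K(N').$$
Finally, Proposition \ref{criterion} applies to every element of $[\Sigma,N^*]$. The image of this group in $N^*/N'$ is thus torsion and virtually polycyclic, hence finite. This completes the proof of Proposition \ref{step}.\qed

\section{Centralizers of Jonqui\`eres maps}\label{sec:main}

\begin{thm}\label{systems}
Let $L$ be a Jonqui\`eres system of transcendence degree $n$. Then $\Gamma(L)$ is finitely generated and virtually nilpotent, and $\hl(\Gamma(L))\leq\eta(n)$.
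\end{thm}

Together with Lemmas \ref{C0} and \ref{unirat} and Example \ref{sharp}, this gives Theorem \ref{A}. The proof occupies \S\ref{general} and \S\ref{twisted}.

\subsection{The general case}\label{general}

We may assume $n\geq1$. Start with $\Sigma=\Ce(L)$ and make the finite changes of Proposition \ref{tower} and \S\ref{sec:step}. Put $N_0=\Sigma$. Let $N_{j+1}$ be the group obtained from $N_j$ by Proposition \ref{step} for the step $K_j\subset K_{j+1}$.

The group $N_\ell$ is bounded, so it has finite image in the original group $\Gamma(L)$. The image of $\Sigma$ there has finite index. It therefore suffices to prove the theorem for $\Sigma/N_\ell$.

This group is virtually polycyclic, and has a normal series whose factors are finite or central. The elements acting trivially on the finite factors form a nilpotent subgroup of finite index. It remains to bound $h=\hl(\Sigma/N_\ell)$.

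Write $\delta_j=\delta_{K_j}$. Since $K_{j-1}^{N_j}\subset K_j^{N_j}$, we have $\delta_j(N_j)-\delta_{j-1}(N_j)\leq\trdeg(K_j/K_{j-1})$. Hence
$$\sum_{j=0}^{\ell-1}\big(\delta_j(N_j)-\delta_j(N_{j+1})\big)\leq\trdeg K_{\ell-1}\leq n-1.$$
If $s$ is the number of twisted steps, we obtain
$$h\leq n-1+(d-1)s,\qquad s\leq n-d,$$
and $s=0$ when $d=0$. If $d=0$ or $n\leq2$, this gives $h\leq n-1\leq\eta(n)$. If $d\geq1$ and $s\leq n-d-1$, it gives $h\leq d(n-d)\leq n^2/4$. Only the case $s=n-d$ remains.

\subsection{Case where $s=n-d$}\label{twisted}

Here all steps are of type $\mathfrak m$, and all but the first $d$ are twisted. Let $x_j$ be the generator of the step $K_j\subset K_{j+1}$, normalized as in \S\ref{mult}.

We build a valuation $w$ of $L$ inductively. Compose the $x_j$-adic valuation of $K_j(x_j)$ with the valuation already defined on its residue field $K_j$, and choose one of the finitely many extensions to $K_{j+1}$. A subgroup of finite index of $\Sigma$ preserves the valuation ring. This construction does not depend on the normalization of the $x_j$. So, whenever all steps are of type $\mathfrak m$, we may pass to that subgroup before defining the $N_j$, and we assume that this has been done.

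The residue field of $w$ is $\CC$, and its value group is isomorphic to $\ZZ^n$. The $w(x_j)$ form a basis of $\Delta=w(L^*)\otimes\QQ$, in which $\Sigma$ acts by unipotent triangular matrices. Write $u\sim u'$ if $w(u/u'-1)>0$. If $w(u)=w(u')$, then $u\sim cu'$ for some $c\in\CC^*$.

\begin{lem}\label{initial}
If $u\in L^*$ and $\sigma u\sim u$, then $w(u)=0$.
\end{lem}

\begin{proof}
Suppose not. After replacing $u$ by a power, we have $u\sim u_0x_j^e$, where $e\neq0$ and $u_0$ is a constant times a monomial in $x_0,\dots,x_{j-1}$. If $j<d$, then $u_0x_j^e$ is a non-constant eigenfunction with eigenvalue $1$, which is impossible.

So the step is twisted, and in its notation $b_\sigma^e\sim u_0/\sigma u_0$. The group $N_j^*$ is bounded on $K_j$, and $w$ takes finitely many values on a bounded set. Thus the $N_j^*$-orbit of $w(u_0)$ is finite. It is a single point, since the action is unipotent. For $g\in N_j^*$ we therefore have $gu_0\sim cu_0$ and $g\sigma u_0\sim c\,\sigma u_0$, with the same constant $c$. It follows that $\chi(g)^e=1$. As $N_j^*$ has dense image in the connected group $M$, this contradicts $\chi\neq1$.
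\end{proof}

\begin{lem}\label{kernel}
Let $\Sigma_2$ be the kernel of the action of $\Sigma_1$ on $\Delta$. Then $\Sigma_2\cap N_\ell$ has finite index in $\Sigma_2$.
\end{lem}

\begin{proof}
Since $\Sigma_2$ fixes the singular valuations, $\Sigma_2\cap N_j^*$ has finite index in $\Sigma_2\cap N_j$. Let $g\in\Sigma_2\cap N_j^*$. By \eqref{eigen}, $b_g=gx_j/x_j$ is an eigenfunction, and $w(b_g)=0$. A power of any eigenfunction is a constant times a monomial in $x_0,\dots,x_{d-1}$. So $b_g$ is constant, and $g\in N_{j+1}$. The lemma follows by induction on $j$.
\end{proof}

\begin{lem}\label{fixed}
Put $F=L^{\Sigma_1}$. Then $\hl(\Sigma/\Sigma_1)\leq\trdeg F$.
\end{lem}

\begin{proof}
Let $\tau_1,\dots,\tau_r$ be a maximal linearly independent family among the homomorphisms $\tau$, so that $r=\hl(\Sigma/\Sigma_1)$. Suppose that $\tau_i$ comes from a valuation of $K_j$. Choose a smooth projective model on which $\Ce(K_j)^0$ acts regularly. The group $\ker\tau_i$ fixes infinitely many prime divisors of this model. By \S\ref{general}, its restriction to $K_j$ is generated by a subgroup of $\Ce(K_j)^0$ and finitely many other elements. By Lemma \ref{darboux}, it fixes a non-constant function $u_i$, which lies in $F$.

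We have $gu_i=\sigma^{\tau_i(g)}u_i$ for all $g\in\Sigma$. Choose $g$ killed by $\tau_1,\dots,\tau_{i-1}$ but not by $\tau_i$. It fixes $u_1,\dots,u_{i-1}$, while $u_i$ has an infinite orbit under it. So $u_1,\dots,u_r$ are algebraically independent.
\end{proof}

Put $\Phi=w(F^*)\otimes\QQ$ and $f=\dim\Phi$. Elements whose values are independent modulo $\Phi$ are algebraically independent over $F$. Thus $n-f\leq n-\trdeg F$, and Lemma \ref{fixed} gives $\hl(\Sigma/\Sigma_1)\leq f$.

Let $D=\sigma-1$, a nilpotent operator on $\Delta$ preserving $\Phi$. Suppose that $u\in L^*$ satisfies $Dw(u)\in\Phi$. After replacing $u$ by a power, $\sigma u/u\sim u'$ for some $u'\in F^*$. For $g\in\Sigma_1$ this gives $\sigma(gu/u)\sim gu/u$. By Lemma \ref{initial}, $g$ fixes $w(u)$. Put $\Pi=\Delta/\Phi$. We have shown that
$$g-1\in\Hom_{\QQ[D]}(\Pi/\ker D,\,\Delta)\qquad\text{for all }g\in\Sigma_1.$$
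The Hirsch length of a unipotent subgroup of $\mathrm{GL}_n(\ZZ)$ is the dimension of its Zariski closure. So $\hl(\Sigma_1/\Sigma_2)$ is at most the dimension of this space of homomorphisms.

Let $n_i$ be the number of Jordan blocks of $D$ on $\Pi$ of size at least $i$. Then $n_1\geq n_2\geq\cdots$ and $f+\sum n_i=n$. The module $\Pi/\ker D$ is generated by $n_2$ elements, so its homomorphisms to $\Phi$ form a space of dimension at most $n_2f$. Its homomorphisms to $\Pi$ form a space of dimension $\sum_in_in_{i+1}$. By Lemma \ref{kernel},
$$h\leq f+n_2f+\sum_in_in_{i+1}.$$
Put $\alpha=f+n_1+n_3+\cdots$ and $\beta=n_2+n_4+\cdots$. Then $\alpha+\beta=n$ and $f\leq\alpha-\beta$, and the last two terms above add up to at most $\alpha\beta$. Therefore
$$h\leq\alpha\beta+\alpha-\beta=(\alpha-1)(\beta+1)+1\leq\lfloor n^2/4\rfloor+1.$$
This proves Theorem \ref{systems}.\qed

\begin{proof}[Proof of Corollary \ref{C}]
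By Theorem \ref{A}, it suffices to show that $\Ce(\phi)^0$ is solvable. This is clear in dimension at most $2$. If $\dim\Ce(\phi)^0=n$, generic freeness identifies $\PP^n$ birationally with $\Ce(\phi)^0$. Then $\phi$ commutes with left translations, so it is a right translation. It has a dense orbit, so the group is commutative. For $n=4$, \emph{see} Example \ref{pgl}.
\end{proof}

\subsection{Case of maps with first integrals}

\begin{proof}[Proof of Theorem \ref{B}]
Put $L=\CC(\PP^n)\otimes_k\bar k$, with $\sigma=\phi^*\otimes\mathrm{id}$. This is a field of transcendence degree $m$ over $\bar k$, and $L^\sigma=\bar k$. The field $\bar k$ is abstractly isomorphic to $\CC$. The linear systems defining the tower of $\phi$ make $L$ a Jonqui\`eres system over $\bar k$.

The group $\mathrm{Gal}(\bar k/k)$ acts on $\Ce(L)$ with fixed subgroup $\Ce_0(\phi)$. It preserves $\Ce(L)^0$, which therefore descends to a connected linear $k$-group $\mathcal G$. We have $\Ce_0(\phi)\cap\Ce(L)^0=\mathcal G(k)$, so $\Ce_0(\phi)/\mathcal G(k)$ embeds in $\Gamma(L)$. Now (1) follows from Theorem \ref{systems}.

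In (2), the multipliers form the group $\Lambda=\Lambda(L)$, which is free of rank at most $n-1$. Fix a non-constant $\lambda\in\Lambda$. No non-zero power of $\lambda$ is constant, so $\Lambda\cap\CC^*$ has rank at most $n-2$.

For $g\in\Ce(\phi)$, every extension of $g|_k$ to $\bar k$ preserves $\Lambda$. These extensions induce a group $H$ of automorphisms of the smooth projective curve with function field $k(\Lambda)$, and $H$ maps onto $\Ce(\phi)/\Ce_0(\phi)$. It permutes the finitely many zeros and poles of the elements of $\Lambda$. On the subgroup fixing each of these points, $g\mapsto g\lambda/\lambda$ is a homomorphism to $\Lambda\cap\CC^*$. Its kernel fixes $\lambda$, so it is finite. This proves the bound and the last assertion.

For optimality, take multiplicatively independent $q_1,\dots,q_{n-2}\in\CC^*$. The map
$$(t,x,y_1,\dots,y_{n-2})\mapsto(t,\,tx,\,q_1y_1,\dots,q_{n-2}y_{n-2})$$
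has $k=\CC(t)$ and the multiplier $t$. It commutes with each substitution $t\mapsto q_it$, $x\mapsto y_ix$.
\end{proof}

\subsection{Examples}

We give maps as substitutions, and variables not mentioned are fixed. We use the following remark. Let $K$ be a system, and extend $\sigma$ to $K(x_1,\dots,x_s)$ by $\sigma x_j=a_jx_j$ with $a_j\in K^*$. If no product $\prod a_j^{e_j}$ with $(e_j)\neq0$ has the form $\sigma u/u$ with $u\in K^*$, then there is no first integral. Indeed, the numerator and denominator of a reduced invariant fraction are multiplied by the same element of $K^*$, so together they involve only one monomial.

\begin{eg}\label{sharp}
Let $n=d+s$ with $1\leq s\leq d$, and let $q_1,\dots,q_d\in\CC^*$ be multiplicatively independent. Define $\phi\in\mathrm J(1,\dots,1)$ by
$$y_i\mapsto q_iy_i\quad(1\leq i\leq d),\qquad x_1\mapsto x_1y_1\prod_{l=s+1}^d(1+y_l),\qquad x_j\mapsto x_jy_j\quad(2\leq j\leq s).$$
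For $u\in\CC(y)^*$, the function $\sigma u/u$ has order $0$ along each $y_j=0$. By the remark, $\phi$ has no first integral. A direct computation shows that it commutes with
\begin{align*}
g_{ij}&\colon\ y_j\mapsto q_iy_j,\quad x_j\mapsto y_ix_j&&(1\leq i\leq d,\ 1\leq j\leq s),\\
g_l&\colon\ y_l\mapsto q_ly_l,\quad x_1\mapsto(1+y_l)x_1&&(s<l\leq d).
\end{align*}
These maps commute with one another modulo scalings of the $x_j$, which lie in $\Ce(\phi)^0$. A product $\prod g_{ij}^{m_{ij}}\prod g_l^{m_l}$ multiplies $x_j$ by a constant times $\prod_iy_i^{m_{ij}}$. For $j=1$ there are also $|m_l|$ factors $(1+q_l^ey_l)^{\pm1}$ for each $l$, with no cancellation. The powers of this product are thus unbounded unless all exponents vanish. Hence $\Gamma(\phi)$ contains a free abelian group of rank
$$ds+d-s=(d-1)(s+1)+1.$$
For $n\geq3$, the choice $d=\lfloor n/2\rfloor+1$ gives $\lfloor n^2/4\rfloor+1$. For $n=2$, the choice $d=s=1$ gives $1$. For $n=1$, any homography of infinite order attains $\eta(1)=0$.
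\end{eg}

\begin{eg}\label{heis}
Let $q$, $q'$ be multiplicatively independent, and let
$$\phi(y,y',u,u',v)=(qy,\,q'y',\,yu,\,y'u',\,uv).$$
Two applications of the remark show that $\phi$ has no first integral. It commutes with
$$g\colon\ y\mapsto q'y,\quad u\mapsto y'u,\quad v\mapsto u'v\qquad\text{and}\qquad g'\colon\ y'\mapsto qy',\quad u'\mapsto yu'.$$
Up to scalings of the variables, the commutator of $g^e$ and $(g')^e$ is $v\mapsto y^{\pm e^2}v$. Its powers are unbounded for every $e\geq1$. So $\Gamma(\phi)$ is not virtually abelian.
\end{eg}

\begin{eg}\label{pgl}
Let $A(y)=\left[\begin{smallmatrix}0&-1\\1&y\end{smallmatrix}\right]$, and define $\phi(y,g)=(y+1,A(y)g)$ on $\CC\times\PGL_2(\CC)$. This map lies in $\mathrm J(1,3)$ and commutes with the right action of $\PGL_2(\CC)$. We check that it has no first integral.

The group $\PGL_2(\CC)$ acts on the field of $\phi$-invariants and fixes only the constants. If that field were not $\CC$, it would be the function field of a homogeneous space with a proper stabilizer $H$. Such an $H$ has a finite orbit $O\subset\PP^1$. As $(y,g)$ runs over the level set with stabilizer $H$, the sets $\{y\}\times gO$ sweep out a curve in $\CC\times\PP^1$. We take its closure, which is finite over $\CC$ and invariant under $(y,x)\mapsto(y+1,A(y)x)$. Its branch locus is finite and invariant under $y\mapsto y+1$, hence empty. So its components are periodic graphs $x=(P(y):Q(y))$, with $P$, $Q$ coprime polynomials.

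Up to a shift of $y$, the map sends $(P,Q)$ to $(-Q,P+yQ)$. If $\deg Q\geq\deg P$, the degrees increase strictly under forward iteration. Otherwise they do so under backward iteration. So no graph is periodic.
\end{eg}

\section{Summary}\label{sec:sum}

The table lists the results for a Jonqui\`eres map $\phi$ of $\PP^n$ whose field of invariants $k$ is algebraically closed in $\CC(\PP^n)$. Every group in the second column is finitely generated.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
invariants of $\phi$ & group & structure & Hirsch length\\
\hline
$k=\CC$ & $\Ce(\phi)/\Ce(\phi)^0$ & virtually nilpotent & $\leq\eta(n)$, optimal\\
\hline
$\trdeg k=n-m$ & $\Ce_0(\phi)/\mathcal G(k)$ & virtually nilpotent & $\leq\eta(m)$\\
\hline
$\trdeg k=1$, with a & $\Ce(\phi)/\Ce_0(\phi)$ & virtually abelian & $\leq n-2$, optimal\\[-4pt]
non-constant multiplier & & &\\
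\hline
\end{tabular}
\end{center}

We do not describe the action of $\Ce(\phi)$ on $k$ in the remaining cases. Some hypothesis is needed for any finiteness statement there: the map $(z,x)\mapsto(z,x+1)$ of $\PP^{n-1}\times\PP^1$ commutes with the whole of $\Bir(\PP^{n-1})$.

\end{document}
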